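\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{assu}[prop]{Assumption}
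\newtheorem{exam}[prop]{Example}

\title[Localization by limits of a graph]{Localization for semi-perfect obstruction theories by two limits of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiem proved that the virtual fundamental class of a semi-perfect obstruction theory can be localized by a cosection, by a torus action, and by both at once. We give a simpler proof. The torus localization formula is read off from the two iterated limits of the graph $uw\,\xi=s(y,un)$ of an equivariant Kuranishi map $s$. Both limits are cycles on one fixed sheaf. As a result the proof needs no functoriality of virtual pullbacks, no auxiliary obstruction theory and no Chow groups of sheaf stacks.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

A perfect obstruction theory on a Deligne-Mumford stack $X$ determines a virtual fundamental class $[X]\virt$, by the work of Li-Tian \cite{LT} and Behrend-Fantechi \cite{BF}. Two basic tools for computing it are the torus localization of Graber-Pandharipande \cite{GP} and the cosection localization of Kiem-Li \cite{KL}, which were combined in \cite{CKL}. Chang and Li \cite{CL} found that $[X]\virt$ can be defined from less. It suffices to have perfect obstruction theories on an \'etale cover whose obstruction sheaves and obstruction classes match. This is called a semi-perfect obstruction theory.

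In \cite[Theorems 3.1, 4.5 and 5.1]{Kiem}, Kiem extended both tools to such theories. A cosection $\sigma:Ob_X\to\sO_X$ lifts $[X]\virt$ to a class $[X]\virt_\loc$ on the zero locus of $\sigma$. If $T=\CC^*$ acts on all the data with fixed locus $F$, then
\begin{equation}\label{1.1}
[X]\virt_\loc=\imath_*\frac{[F]\virt_\loc}{e(N\virt)},
\end{equation}
where $N\virt=[N_0\to N_1]$ is a global resolution of the virtual normal bundle. The case $\sigma=0$ is the ordinary torus localization formula. The purpose of this paper is to give a simpler proof of these three theorems (cf. Theorems \ref{cosec} and \ref{main}).

The proof of \eqref{1.1} in \cite{Kiem} follows \cite{CKL}. It equips $F$ with a second obstruction theory and proves a functoriality statement for the virtual pullback to $F$, by the method of Kim-Kresch-Pantev \cite{KKP}. This involves a family of mapping cones over $\PP^1$, a sheaf on $F\times\PP^1$ glued from their cohomology, and a theory of rational equivalence on sheaf stacks. A further lemma is needed to keep the equivalence inside the kernel of $\sigma$. Lee \cite{Lee} later derived the case $\sigma=0$ from a general theory of virtual pullbacks for semi-perfect obstruction theories. The $K$-theoretic version of Kiem-Savvas \cite{KS} and the treatment of perfect obstruction theories in \cite{AKLPR} also rest on functoriality of virtual pullbacks.

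\medskip

We replace these steps by a Taylor expansion. Near a fixed point, $X$ is the zero locus of an equivariant polynomial map $s(y,n)$, where $y$ and $n$ are the fixed and moving coordinates. Equivariance forces
\[ s(y,n)=\bigl(s_0(y),\,\delta(y)n\bigr)+O(n^2), \]
where $s_0$ defines $F$ and $\delta$ is the differential of $N\virt$. Consider the graph
\[ \xi=\frac{s(y,un)}{uw}. \]
Letting $w\to0$ and then $u\to0$ specializes the cone of $X$ along $F$. Letting $u\to0$ first removes the terms $O(n^2)$ and leaves the cone of $F$ times the graph of $\delta/w$. The two iterated limits differ by an explicit sum of principal divisors, which does not depend on the coordinates. Intersecting with the zero section gives \eqref{1.1}. The cosection causes no extra work, because these divisors lie over the cone of $X$.

Comparing two iterated limits is an idea of Vistoli \cite{Vis} and Kresch \cite{Kr1}, and it already underlies \cite{GP}. The closure of our graph is a chart of the double deformation space of \cite{KKP}, which is also used in \cite{Kiem}. The saving is that we glue only over the point $u=w=0$, where everything lies in the pullback of $Ob_X$, and compute the divisor $u=0$ by hand. The last step of the proof is taken from \cite{CKL}. Our handling of sheaves borrows the charts of \cite{KS} and the pushforward of \cite{Lee}. We extend Gysin maps by descent in the manner of Kimura \cite{Kim}, as Kiem and Park do for perfect complexes \cite{KP}.

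Besides standard facts on stacks and intersection theory, we quote three results. They are the commutativity of two divisors in its explicit form (Lemma \ref{kresch}), the localized Gysin map of a vector bundle \cite{KL}, and the concentration theorem for equivariant Chow groups \cite{Kr2}. None of them involves an obstruction theory. The hypothesis on $N\virt$ is the one used in the proof in \cite{Kiem}. One part of it is tacit there, and we state it because \eqref{1.1} fails without it (cf. Assumption \ref{assu} and Example \ref{exam}).

\medskip

The paper is arranged as follows. In \S\ref{sec2}, we set up cycles on a coherent sheaf and recall the virtual fundamental class. In \S\ref{sec3}, we construct the cosection localized class. In \S\ref{sec4}, we prove \eqref{1.1}.

\medskip

We work with schemes and stacks of finite type over $\CC$, and with rational coefficients. Deligne-Mumford stacks are separated. This is implicit in \cite{Kiem}, where $[X]\virt$ is defined through Chow's lemma.

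\section{Limits of cycles and semi-perfect obstruction theory}\label{sec2}

\subsection{Limits of cycles}\label{S2.1}
In this subsection, we state the fact about iterated limits on which the proof rests.

Let $u$ be a morphism from a scheme to a smooth curve, and let $c$ be a point of the curve. For a subvariety $B$, let $[B]|_{u=c}$ be the cycle of the fiber of $B$ over $c$ if $u|_B$ is nonconstant, and zero otherwise. By linearity we obtain the \emph{limit} $z|_{u=c}$, or $z|_c$, of any cycle $z$. It depends only on the restriction of $z$ to $u\neq c$. It commutes with proper pushforward and smooth pullback, and it represents the Gysin pullback $c^!z$ (cf. \cite[Chapters 1 and 2]{Ful}).

Now let $u,w$ be regular functions on a variety $W$, neither of them zero, and put $W_0=\{u=w=0\}$. Let $\nu$ be the normalization map of $W$. For each prime divisor $D$ of the normalization with $a=\ord_Du>0$ and $b=\ord_Dw>0$, let $G_D\subset D\times\PP^1$ be the closure of the graph of $(w^a/u^b)|_D$. Put
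\begin{equation}\label{RW}
R(W)=\sum_D(\nu\times\mathrm{id})_*[G_D]\in Z_*(W_0\times\PP^1).
\end{equation}
This cycle commutes with smooth pullback, since normalization and orders of vanishing do.

\begin{lemm}[{\cite[\S2]{Kr1}}]\label{kresch}
As cycles on $W_0$,
\[ \bigl([W]|_{w=0}\bigr)|_{u=0}-\bigl([W]|_{u=0}\bigr)|_{w=0}=R(W)|_0-R(W)|_\infty . \]
\end{lemm}

The right side is $\sum_D\nu_*\mathrm{div}\bigl((w^a/u^b)|_D\bigr)$, which is how it is written in \cite{Kr1}. The lemma is \cite[Theorem 2.4]{Ful} for principal divisors, with the rational equivalence spelled out.

\subsection{Cycles on a coherent sheaf}\label{S2.2}
Let $\cF$ be a coherent sheaf on a Deligne-Mumford stack $X$. A \emph{chart} of $\cF$ is a scheme $U$ \'etale over $X$ with a surjection $V\to\cF|_U$ from a vector bundle. A \emph{refinement} of it is a chart $(U',V')$ with an $X$-morphism $U'\to U$ and a surjection $V'\to V|_{U'}$ over $\cF$. The map $V'\to V$ of total spaces is then smooth. Two charts have a common refinement over any quasi-projective scheme \'etale over $U_1\times_XU_2$, given by a vector bundle surjecting onto $V_1\times_\cF V_2$.

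\begin{defi}
A \emph{cycle} $z$ on $\cF$ is a collection of cycles $z_V\in Z_*(V)$, one for each chart, compatible with pullback to refinements. These form a group $Z_*(\cF)$.
\end{defi}

A cycle is determined by its values on any charts which cover $X$. A \emph{point} of $\cF$ is an isomorphism class of pairs $(x,\xi)$ with $x\in X(\CC)$ and $\xi\in\cF|_x$. A set of points is \emph{closed} if its preimage in every chart is closed, and this too can be checked on a cover. The reduced preimages of a closed set form a cycle.

\begin{lemm}\label{strata}
Let $X_i$ be the reduced locally closed substack on which $\cF$ has rank $i$, so that $\cF|_{X_i}$ is a vector bundle. Pulling back to charts and taking closures gives an isomorphism $\bigoplus_iZ_*(\cF|_{X_i})\cong Z_*(\cF)$, where the groups on the left are the usual cycle groups of the total spaces.
\end{lemm}

\begin{proof}
Injectivity is clear. Let $z\in Z_*(\cF)$, and let $V_0\xrightarrow{\,g\,}V\to\cF|_U\to0$ be a presentation by vector bundles. The maps $(\xi,a)\mapsto\xi$ and $(\xi,a)\mapsto\xi+g(a)$ from $V\oplus V_0$ to $V$ are both refinements. So they pull $z_V$ back to the same cycle, and each component of $z_V$ is invariant under translation by $V_0$. Hence the components whose generic points lie over $X_i$ come from a unique cycle on $\cF|_{U\times_XX_i}$. By passing to common refinements, these cycles descend to $\cF|_{X_i}$.
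\end{proof}

Thus $Z_*(\cF)$ has the irreducible closed sets as a basis, and it is the group of cycles in \cite{CL,Kiem}. Taking preimages of closed sets defines pullback along smooth morphisms $X'\to X$ and along surjections $\cF'\to\cF$.

Three more operations commute with smooth pullback, so they are defined chart by chart. They are the closure of a cycle given over an open substack, the limit $z|_c$ for a morphism from $X$ to a smooth curve, and the pushforward
\[ p_*:Z_*(p^*\cF)\lra Z_*(\cF) \]
along a proper morphism $p:S\to X$ representable by schemes. Limits commute with $p_*$. Under Lemma \ref{strata}, $p_*$ is the usual pushforward over each $X_i$.

\subsection{The virtual fundamental class}\label{S2.3}
We write $\bbL_X$ for the cotangent complex truncated to degrees $\geq-1$. A perfect obstruction theory is a morphism $\phi:E\to\bbL_X$ such that $E$ is perfect of amplitude $[-1,0]$, $h^0(\phi)$ is bijective and $h^{-1}(\phi)$ is surjective.

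\begin{defi}[\cite{CL}]\label{semi}
A \emph{semi-perfect obstruction theory} on $X$ is given by perfect obstruction theories $\phi_\alpha:E_\alpha\to\bbL_{X_\alpha}$ on an \'etale cover, together with descent data gluing the sheaves $h^1(E_\alpha^\vee)$ to a sheaf $Ob_X$. The following is required. Let $A\to\bar A$ be a small extension of Artin local rings with kernel $\mathfrak{k}$, and let $\Spec\bar A\to X_\alpha\times_XX_\beta$ be centered at $x$. Then $\phi_\alpha$ and $\phi_\beta$ give the same class in $\mathfrak{k}\otimes Ob_X|_x$ as the obstruction to extending this morphism to $\Spec A$.

The theory is \emph{$T$-equivariant} if $T=\CC^*$ acts on $X$ and all these data are equivariant.
\end{defi}

When $T$ acts, we may compose the action with a finite cover $T\to T$, which only rescales the equivariant parameter. Every fixed point then has an equivariant affine \'etale neighborhood \cite[\S4]{AHR}. On it, the fixed locus is cut out by the functions of nonzero weight.

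A \emph{Kuranishi chart} is a polynomial map $s:Y\to V$ of finite dimensional vector spaces, with an \'etale morphism $U=s^{-1}(0)\to X_\alpha$ and an identification of $\phi_\alpha|_U$ with
\[ (s^\vee,\mathrm{id}):[V^\vee\otimes\sO_U\to\Omega_Y|_U]\lra[J/J^2\to\Omega_Y|_U], \]
where $J$ is the ideal of $U$. Then $Ob_X|_U=\coker(ds)$, so $U\times V$ is a chart of $Ob_X$. It contains the normal sheaf $N_{U/Y}=\Spec\Sym(J/J^2)$ and the normal cone $C_{U/Y}$. The following is well known.

\begin{lemm}\label{kura}
Every point lies in a Kuranishi chart. For an equivariant theory, every fixed point lies in an equivariant Kuranishi chart.
\end{lemm}

\begin{proof}
We prove the second statement, which gives the first for the trivial action. Embed an equivariant affine \'etale neighborhood $U$ of $x\in X_\alpha$ in a representation $Y$, and work with graded modules. Since $\Omega_Y|_U$ is projective, its map to $\bbL_U$ lifts to $E_\alpha|_U$. The cone of the lift has amplitude $[-1,0]$ and no $h^0$. Hence $E_\alpha|_U\cong[P\to\Omega_Y|_U]$ with $P$ projective. Represent $\phi_\alpha$ by a chain map. After a homotopy it is the identity in degree $0$, and then $P\to J/J^2$ is onto.

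Choose homogeneous elements of $P$ forming a basis at $x$, and lift their images to homogeneous elements of $J$. They define $s:Y\to V$, which has the required properties where some invariant polynomial $f$ with $f(x)\neq0$ is invertible. Finally, adjoin a fixed variable $y_0$ and the equation $y_0f-1$.
\end{proof}

Let $\fN_X$ be the intrinsic normal sheaf \cite{BF}. It restricts to $[N_{U/Y}/T_Y|_U]$ whenever $U$ is \'etale over $X$ and closed in a smooth scheme $Y$. On points, each $\phi_\alpha$ gives a map $\eta$ from $\fN_X$ to $Ob_X$. In a Kuranishi chart it is the inclusion
\[ N_{U/Y}|_x\big/\mathrm{im}(ds|_x)\subset V\big/\mathrm{im}(ds|_x). \]
As noted in \cite[\S2]{CL}, $\eta$ is independent of $\alpha$, because every point of $\fN_X$ is the class of a lifting problem. Indeed, a nonzero functional $\lambda:J\to J/\fm_xJ\to\CC$ is the class of the small extension $\sO_Y/(\ker\lambda+\fm_x^k)\to\sO_Y/(J+\fm_x^k)$ for $k\gg0$.

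\begin{lemm}\label{eta}
Let $Z\to X$ be representable by schemes, and let $\rho$ be a cycle on $Z\times_X\fN_X$. There is a cycle $\eta_*\rho$ on $Ob_X|_Z$ whose value on each Kuranishi chart is the pullback of $\rho$ to $Z\times_XN_{U/Y}\subset(Z\times_XU)\times V$.
\end{lemm}

\begin{proof}
We may take $\rho$ to be an integral closed substack. Its pullback is reduced, closed, and invariant under translation by the image of $ds$. So it is the full preimage of the set $\eta(\rho)$. This set is therefore closed, and it defines the required cycle.
\end{proof}

The intrinsic normal cone thus gives a cycle $\cC_X\in Z_*(Ob_X)$, with value $[C_{U/Y}]$ on each Kuranishi chart. Write $\cC_X=p_*z$ with $p:S\to X$ proper and $S$ quasi-projective, and choose a vector bundle $V$ on $S$ surjecting onto $p^*Ob_X$. The virtual fundamental class of \cite{CL,Kiem} is
\begin{equation}\label{vir}
[X]\virt=p_*0^!_V(z_V).
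\end{equation}
That such choices exist and do not affect the class will be reproved in Proposition \ref{gysin}.

We will use the graph description of the cone \cite[Remark 5.1.1]{Ful}. Let $M_s$ be the closure of
\begin{equation}\label{Ms}
\{(q,\xi,v)\in Y\times V\times\bA^1\ :\ v\neq0,\ v\,\xi=s(q)\}.
\end{equation}
Then the fiber of $M_s$ over $v=0$ is $C_{U/Y}$.

\section{Cosection localization by descent}\label{sec3}

In this section, we construct the localized virtual fundamental class. For a cosection $\sigma:\cF\to\sO_X$, let $X(\sigma)$ be the closed substack defined by the ideal $\sigma(\cF)$. Let $Z_*(\cF(\sigma))$ be the group of cycles on which $\sigma$, viewed as a function on each chart, vanishes.

\begin{theo}\label{cosec}
Let $X$ be a Deligne-Mumford stack with a semi-perfect obstruction theory and a cosection $\sigma:Ob_X\to\sO_X$. There is a canonical class $[X]\virt_\loc\in A_*(X(\sigma))$ whose pushforward to $X$ is $[X]\virt$.
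\end{theo}

We start from a vector bundle $V$ with a cosection on a scheme $S$. Let $V(\sigma)$ be the zero locus of $\sigma$ in the total space. In \cite[\S2]{KL}, Kiem and Li construct a map
\[ 0^!_{V,\sigma}:A_*(V(\sigma))\lra A_*(S(\sigma)) \]
whose pushforward to $S$ is $0^!_V$. It is given by two rules. On cycles lying over $S(\sigma)$, it is the usual Gysin map. Next, let $\rho:S'\to S$ be proper, and suppose that $\rho^*\sigma$ is a surjection onto a line bundle $L$, with kernel $H$, followed by $\lambda:L\to\sO_{S'}$. Then
\[ 0^!_{V,\sigma}(\rho_*z)=-\rho_*(D\cdot0^!_Hz)\qquad\text{for }z\in A_*(H), \]
where $D$ is the pseudo-divisor $\lambda=0$. Blowing up $S(\sigma)$ shows that these two kinds of cycles span.

Both rules are stable under base change. So $0^!_{V,\sigma}$ inherits the usual properties of Gysin maps. It commutes with proper pushforward, flat pullback and intersection with divisors on the base. It is unchanged by pullback along a surjection of vector bundles. Including $V$ in $V\oplus N$ multiplies it by the Euler class $e(N)$.

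\begin{prop}\label{gysin}
Let $\cF$ be a coherent sheaf on $X$ with a cosection $\sigma$. There is a unique linear map $0^!_\sigma:Z_*(\cF(\sigma))\to A_*(X(\sigma))$ such that
\begin{equation}\label{descent}
0^!_\sigma(p_*z)=p_*0^!_{V,\sigma}(z_V)
\end{equation}
whenever $p:S\to X$ is proper, $S$ is quasi-projective, $(S,V)$ is a chart of $p^*\cF$ and $z\in Z_*(p^*\cF(\sigma))$. It has the following properties.
\begin{enumerate}
\item It commutes with pushforward along closed immersions and with pullback along smooth quasi-affine morphisms.
\item It is unchanged by pullback along a surjection $\cF'\to\cF$.
\item For a vector bundle $N$ and the cosection $(\sigma,0)$ of $\cF\oplus N$, we have $0^!_\sigma(z\times0)=e(N)\cap0^!_\sigma(z)$.
\item For a morphism from $X$ to a smooth curve, $0^!_\sigma(z|_c)=c^!\,0^!_\sigma(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
By common refinements, the right side of \eqref{descent} does not depend on $V$. Call it $g(p,z)$. For a proper morphism $q:S'\to S$ of quasi-projective schemes, we have
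\begin{equation}\label{gq}
g(p,q_*z')=g(pq,z').
\end{equation}
Chow's lemma \cite[16.6.1]{LMB} provides a surjective $p$, and any two choices of $S$ are contained in their disjoint union. So it suffices to show, for surjective $p$, that $p_*$ is onto and that $g(p,\cdot)$ vanishes on its kernel.

By Lemma \ref{strata}, $p_*$ is the usual pushforward along a proper surjection $P\to Q$. Here $Q$ is the zero locus of $\sigma$ in $\coprod_i\cF|_{X_i}$ and $P=S\times_XQ$. For each integral closed $D\subset Q$, choose a subvariety $D'\subset P$ which is generically finite onto $D$. Then $p_*$ maps the span of the $[D']$ isomorphically onto $Z_*(Q)$.

Let $B\subset P$ be any subvariety, with image $D$. Choose a component $B'$ of $B\times_QD'$ dominating $B$. Its two projections push $[B']$ to a positive multiple of $[B]$ and to a multiple of $[D']$, possibly zero. Hence $\ker p_*$ is spanned by cycles $\mathrm{pr}_{1*}[B']-\mathrm{pr}_{2*}[B']$. Since $S\times_XS$ is finite over $S\times S$, it is quasi-projective, and \eqref{gq} shows that $g(p,\cdot)$ kills these cycles.

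All the operations in (1)--(4) commute with $p_*$. So \eqref{descent} reduces these properties to the case of a vector bundle.
\end{proof}

By (4), a cycle $z$ over a base of the form $Z\times\PP^1$, with sheaf and cosection pulled back from $Z$, satisfies
\begin{equation}\label{const}
0^!_\sigma(z|_0)=0^!_\sigma(z|_\infty)
\end{equation}
as soon as $\sigma$ vanishes on it. This takes the place of rational equivalence on sheaves.

The next lemma is due to Kiem and Li \cite[\S4]{KL}. We include the short argument with arcs.

\begin{lemm}\label{cone}
$\cC_X\in Z_*(Ob_X(\sigma))$.
\end{lemm}

\begin{proof}
In a Kuranishi chart, lift $\sigma$ to a polynomial map $\tilde\sigma:Y\to V^\vee$. The entries of $\tilde\sigma\cdot ds$ lie in the ideal $J=(s)$. A point of $C_{U/Y}$ is the center of a formal arc $(q(\tau),\xi(\tau),v(\tau))$ in $M_s$ with $v=\tau^k$ for some $k\geq1$. Differentiate $s(q)=\tau^k\xi$ with respect to $\tau$ and apply $\tilde\sigma(q)$. The left side becomes $O(\tau^k)$. On the right side, the coefficient of $\tau^{k-1}$ is $k\,\tilde\sigma(q(0))\cdot\xi(0)$, which must therefore vanish.
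\end{proof}

\begin{proof}[Proof of Theorem \ref{cosec}]
By Lemma \ref{cone}, we may define $[X]\virt_\loc=0^!_\sigma(\cC_X)$. By \eqref{descent}, this is the class defined in \cite[\S3]{Kiem}. Its pushforward to $X$ is \eqref{vir}, because that of $0^!_{V,\sigma}$ is $0^!_V$.
\end{proof}

Suppose that $T$ acts on $X$ and $\cF$, and that $\sigma$ is invariant. An invariant cycle on $\cF$ induces a cycle over each approximation $(X\times(\CC^r\setminus0))/T$ of the Borel construction. Applying $0^!_\sigma$ there gives a class in $A^T_*(X(\sigma))$. It is independent of $r\gg0$, by (1) and the double fibration argument of \cite{EG}. Properties (1)--(4) and \eqref{const} carry over. All classes below are equivariant in this sense.

\section{Torus localization by two limits of a graph}\label{sec4}

In this section, we prove the torus localization formula, with or without a cosection. Let $X$ carry a $T$-equivariant semi-perfect obstruction theory and an invariant cosection $\sigma$, possibly zero. Let $F$ be the fixed locus, $I$ its ideal, and $F_\alpha=F\times_XX_\alpha$. Superscripts $f$ and $m$ denote fixed and moving parts.

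In an equivariant Kuranishi chart, write points of $Y=Y^f\oplus Y^m$ as $(y,n)$. A term of $s$ of degree $0$ in $n$ has weight zero, and a term of degree $1$ has nonzero weight. Hence
\begin{equation}\label{taylor}
s(y,un)=\bigl(s_0(y)+u^2a,\ u\,\delta(y)n+u^2b\bigr)\in V^f\oplus V^m,
\end{equation}
where $\delta(y):Y^m\to V^m$ is linear and $a,b$ are polynomial in $y,n,u$. The fixed locus of $U$ is $U_F=s_0^{-1}(0)\subset Y^f$, and $ds=ds_0\oplus\delta$ along $U_F$.

\begin{lemm}\label{fixed}
The morphisms $(E_\alpha|_{F_\alpha})^f\to\bbL_{X_\alpha}|_{F_\alpha}\to\bbL_{F_\alpha}$ form a semi-perfect obstruction theory on $F$, with $Ob_F=(Ob_X|_F)^f$.
\end{lemm}

\begin{proof}
By \eqref{taylor}, these morphisms are locally the perfect obstruction theories with Kuranishi charts $s_0:Y^f\to V^f$. The obstruction class of a lifting problem in $U_F$ is found by extending the given morphism to $Y^f$ and evaluating $s_0$. Since $s|_{Y^f}=(s_0,0)$, it equals the obstruction class of the same problem in $U$. So it is independent of $\alpha$.
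\end{proof}

Being invariant, $\sigma$ vanishes on $(Ob_X|_F)^m$. It restricts to a cosection of $Ob_F$ with zero locus $F(\sigma)=F\times_XX(\sigma)$, and Theorem \ref{cosec} gives a class $[F]\virt_\loc$.

\begin{assu}\label{assu}
We are given an equivariant complex $N\virt=[N_0\xrightarrow{\,d\,}N_1]$ of vector bundles on $F$ with nonzero weights, and equivariant isomorphisms
\[ \theta_\alpha:(E_\alpha^\vee|_{F_\alpha})^m\lra N\virt|_{F_\alpha} \]
in the derived category. The resulting identifications
\[ (Ob_X|_F)^m\cong\coker d\qquad\text{and}\qquad(T_xX)^m\cong\ker(d|_x),\quad x\in F(\CC), \]
agree on the overlaps $F_\alpha\times_FF_\beta$. We put $e(N\virt)=e(N_0)/e(N_1)$.
\end{assu}

By \eqref{taylor}, the normal sheaf $N_{F/X}=\Spec\Sym(I/I^2)$ is locally $\ker\delta\subset U_F\times Y^m$. Its fiber at $x$ is $(T_xX)^m$, and $\theta_\alpha$ identifies it with $\ker d$. These identifications agree on closed points, so they glue on the reduced substacks. Since cycles do not see nilpotents, we may regard $N_{F/X}$ as a closed substack of $N_0$.

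The above is \cite[Assumption 4.3]{Kiem} as it is used there. The condition on $\ker d$ is not listed in that assumption, but it is invoked before \cite[Proposition 4.7]{Kiem} to embed $N_{F/X}$ in $N_0$. It cannot be dropped.

\begin{exam}\label{exam}
Let $T$ act on $X=\PP^2$ with weights $(0,0,1)$, and take $E_\alpha=\Omega_{X_\alpha}$ on the standard affine cover. Then $F$ consists of a line and a point. Let $N_1=0$. Let $N_0$ be the tangent space at the point, and the \emph{trivial} line bundle with the normal weight on the line. All conditions hold except the one on $\ker d$. Integrating \eqref{1.1} would give $0=0+t^{-2}$.
\end{exam}

Here and below, $t$ is the generator of $A_T^*(\mathrm{pt})$.

\begin{theo}\label{main}
Let $\imath:F(\sigma)\to X(\sigma)$ be the inclusion. Under Assumption \ref{assu},
\[ [X]\virt_\loc=\imath_*\frac{[F]\virt_\loc}{e(N\virt)}\quad\text{in }A^T_*(X(\sigma))\otimes_{\QQ[t]}\QQ[t,t^{-1}]. \]
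In particular, taking $\sigma=0$, we have $[X]\virt=\imath_*\bigl([F]\virt/e(N\virt)\bigr)$.
\end{theo}

Let $\pi:N_0\to F$ be the projection. We will compare two cycles on the sheaf
\[ \cG=\pi^*(Ob_F\oplus N_1), \]
which has the cosection $(\sigma,0)$. It surjects onto $\pi^*(Ob_X|_F)$, and we regard cycles on the latter as cycles on $\cG$ by pullback. This does not change $0^!_\sigma$.

The first cycle comes from $X$. Let $M=\Spec_X\sO_X[u,I/u]$ be the deformation to the normal cone of $F$. It is $X\times\Gm$ over $u\neq0$, and its fiber over $u=0$ is $C_{F/X}\subset N_{F/X}\subset N_0$. Define
\[ \Delta=\text{the closure of }\cC_X\times\Gm\text{ in }Ob_X|_M. \]
Then $\Delta|_0$ is a cycle on $\cG$.

The second cycle comes from $F$. Let $w$ be the coordinate on $\PP^1$. Over $N_0\times(\PP^1\setminus0)$, the pullback of $N_1$ has the section $(n,w)\mapsto d(n)/w$. Define
\[ \Gamma=\text{the closure of }\cC_F\times_F\mathrm{graph}(d/w)\text{ in }\cG|_{N_0\times\PP^1}. \]
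Then $\Gamma|_\infty=\pi^*\cC_F\times0$. Both $\Delta$ and $\Gamma$ are invariant, and $\sigma$ vanishes on them by Lemma \ref{cone}.

\begin{prop}\label{key}
$0^!_\sigma(\Delta|_0)=0^!_\sigma(\Gamma|_0)$.
\end{prop}

For the proof, we use equivariant Kuranishi charts in which, as bundles over $U_F$,
\begin{equation}\label{split}
Y^m=N_0\oplus K,\qquad V^m=N_1\oplus K,\qquad\delta=d\oplus\mathrm{id}_K,
\end{equation}
and $\theta_\alpha$ is the projection.

Such charts cover $F$. Indeed, since $U_F$ is affine, $\theta_\alpha$ is represented by an equivariant chain map $[Y^m\to V^m]\to[N_0\to N_1]$. Choose a representation $Y_1$ with nonzero weights and an equivariant surjection $h:Y_1\otimes\sO_{U_F}\to N_0$. Replace $s$ by $s\times\mathrm{id}_{Y_1}$, and extend the chain map by $(h,d\circ h)$. It is now surjective in both degrees. Its kernel is an acyclic complex of projective modules, so it splits off, which gives \eqref{split}.

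In such a chart, let $W$ be the closure of
\[ \{(y,n,\xi,u,w)\in Y\times V\times\bA^2\ :\ uw\neq0,\ uw\,\xi=s(y,un)\}. \]
By \eqref{taylor}, the equations
\begin{equation}\label{eqs}
uw\,\xi^f=s_0(y)+u^2a,\qquad w\,\xi^m=\delta(y)n+ub
\end{equation}
hold on $W$. So $W_0=\{u=w=0\}$ lies in $\ker\delta\times V\subset N_0|_{U_F}\times V$, and the latter is a chart of $\cG$.

\begin{lemm}\label{limits}
On this chart,
\[ \bigl([W]|_{w=0}\bigr)|_{u=0}=\Delta|_0\qquad\text{and}\qquad\bigl([W]|_{u=0}\bigr)|_{w=0}=\Gamma|_0. \]
\end{lemm}

\begin{proof}
Over $u\neq0$, the substitution $q=(y,un)$, $v=uw$ identifies $W$ with $M_s\times\Gm$, where $M_s$ is as in \eqref{Ms}. So $[W]|_{w=0}$ is $[C_{U/Y}]\times\Gm$ over $u\neq0$. Since the moving coordinates generate $I$, the same substitution identifies $M|_U$ with the closure of $U\times\Gm$ in $Y\times\bA^1$. Thus $[W]|_{w=0}$ and $\Delta$ agree over $u\neq0$, and they have the same limit.

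Over $w\neq0$, use the coordinates $v=uw$, $\xi_1=\xi^f-ua/w$ and $\xi_2=\xi^m-ub/w$. Then \eqref{eqs} becomes
\[ v\,\xi_1=s_0(y),\qquad\xi_2=\delta(y)n/w, \]
so this part of $W$ is $M_{s_0}\times Y^m\times\Gm$. At $u=0$ we have $(\xi_1,\xi_2)=\xi$. Hence, over $w\neq0$,
\[ [W]|_{u=0}=[C_{U_F/Y^f}\times_{U_F}\mathrm{graph}(\delta/w)]. \]
By \eqref{split}, this is the fiber product of the value of $\Gamma$ on $V^f\oplus N_1$ with
\[ \{(k,k')\in K\oplus K\ :\ k=wk'\}. \]
The latter is a vector bundle for all $w\in\bA^1$, with fiber $0\oplus K$ at $w=0$. So the limit is the pullback of $\Gamma|_0$ along $V=V^f\oplus N_1\oplus K\to V^f\oplus N_1$, as required.
\end{proof}

\begin{lemm}\label{glue}
There is a cycle $R$ on $\cG|_{N_0\times\PP^1}$ whose value on each of these charts is the cycle $R(W)$ of \eqref{RW}.
\end{lemm}

\begin{proof}
The point is that $W$ depends only on the embedding $U\subset Y$. Let $U$ be any affine scheme \'etale over $X$, closed in an affine space $Y$. Let $J\subset\fa$ be the ideals of $U$ and $U\times_XF$ in $Y$, and put
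\[ W(Y)=\Spec\sO_Y\bigl[u,w,\ \fa/u,\ J/(uw)\bigr], \]
where the algebra is formed inside $\sO_Y[u^{\pm1},w^{\pm1}]$. For the charts above, $W(Y)=W$, since $\fa$ is generated by $J$ and the moving coordinates. Modulo $(u,w)$, the elements of $\fa$, $(\fa^2+J)/u$ and $\fa J/(uw)$ vanish. So there is a natural closed embedding
\[ W(Y)_0\subset Q(Y):=N_{F/X}\times_XN_{U/Y}, \]
which for the charts above is the one given by $(y,n,\xi)$.

Let $U'\subset Y'$ be a second embedding, and let $Y'\to Y$ be a smooth morphism restricting to an $X$-morphism $U'\to U$. As $U'\to U$ is \'etale, near each point of $U'$ there are functions $z_1,\dots,z_k$ which make $Y'$ \'etale over $Y\times\bA^k$, with $U'$ the preimage of $U\times0$. The formation of $W$ commutes with \'etale base change. For the embedding $U\times0\subset Y\times\bA^k$, we have
\[ W(Y\times\bA^k)=W(Y)\times\bA^k,\qquad Q(Y\times\bA^k)=Q(Y)\times\bA^k, \]
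with new coordinates $z_i/(uw)$. Hence $R(W(Y'))$ is the pullback of $R(W(Y))$ along the smooth morphism $Q(Y')\to Q(Y)$.

The schemes $Q(Y)$ form a smooth cover of $\mathfrak{Q}=N_{F/X}\times_X\fN_X$. Given two embeddings, choose a closed embedding of $U_1\times_XU_2$ in some $\bA^r$, and hence in $Y_3=Y_1\times Y_2\times\bA^r$. The morphism
\[ Q(Y_3)\lra Q(Y_1)\times_{\mathfrak{Q}}Q(Y_2) \]
is smooth and surjective, being a map of torsors along $T_{Y_3}\to T_{Y_1}\oplus T_{Y_2}$. Both $R(W(Y_1))$ and $R(W(Y_2))$ pull back to $R(W(Y_3))$, so they agree on the fiber product. Therefore these cycles descend to $\mathfrak{Q}\times\PP^1$. Apply Lemma \ref{eta} with $Z=N_{F/X}\times\PP^1$, and regard the result as a cycle on $\cG|_{N_0\times\PP^1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemmas \ref{kresch}, \ref{limits} and \ref{glue},
\[ \Delta|_0-\Gamma|_0=R|_0-R|_\infty. \]
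The cycle $R$ is invariant, because $T$ is connected and acts on $W$ fixing $u$ and $w$. The map
\[ (y,n,\xi,u,w)\longmapsto\bigl((y,un),\,\xi,\,uw\bigr) \]
sends $W$ into $M_s$. So every point of $W_0$ satisfies $((y,0),\xi)\in C_{U/Y}$, and $\sigma$ vanishes on $R$ by Lemma \ref{cone}. Now apply \eqref{const} to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a $T$-action on a Deligne-Mumford stack, pushforward from the fixed locus is an isomorphism of equivariant Chow groups once $t$ is inverted \cite[Theorem 5.3.5]{Kr2}. We invert $t$ and write $[X]\virt_\loc=\imath_*\gamma$. We compute both sides of Proposition \ref{key} on $N_0|_{F(\sigma)}$.

The stack $M$ contains $F\times\bA^1$ as a closed substack, whose fiber at $u=0$ is the zero section of $N_0$. By Proposition \ref{gysin}(1), the classes $0^!_\sigma(\Delta)$ and $\gamma\times[\bA^1]$ on $M(\sigma)$ agree over $u\neq0$. Their difference comes from the fiber $u=0$, so Gysin pullback to that fiber kills it. By Proposition \ref{gysin}(4), $0^!_\sigma(\Delta|_0)$ is therefore the pushforward of $\gamma$ along the zero section. That is,
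\[ 0^!_\sigma(\Delta|_0)=\pi^*\bigl(e(N_0)\cap\gamma\bigr). \]
On the other hand, \eqref{const} and Proposition \ref{gysin}(1),(3) give
\[ 0^!_\sigma(\Gamma|_0)=0^!_\sigma(\Gamma|_\infty)=\pi^*\bigl(e(N_1)\cap[F]\virt_\loc\bigr). \]
Since $\pi^*$ is an isomorphism, $e(N_0)\cap\gamma=e(N_1)\cap[F]\virt_\loc$. Both Euler classes are invertible, as all the weights are nonzero. Hence $\gamma=[F]\virt_\loc/e(N\virt)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} J. Alper, J. Hall and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem{AKLPR} D. Aranha, A. Khan, A. Latyntsev, H. Park and C. Ravi, \emph{Virtual localization revisited}, arXiv:2207.01652.

\bibitem{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{CKL} H.-L. Chang, Y.-H. Kiem and J. Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. \textbf{308} (2017), 964--986.

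\bibitem{CL} H.-L. Chang and J. Li, \emph{Semi-perfect obstruction theory and DT invariants of derived objects}, arXiv:1105.3261.

\bibitem{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{Kiem} Y.-H. Kiem, \emph{Localizing virtual fundamental cycles for semi-perfect obstruction theories}, arXiv:1611.02342.

\bibitem{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013), 1025--1050.

\bibitem{KP} Y.-H. Kiem and H. Park, \emph{Cosection localization via shifted symplectic geometry}, arXiv:2504.19542.

\bibitem{KS} Y.-H. Kiem and M. Savvas, \emph{Localizing virtual structure sheaves for almost perfect obstruction theories}, arXiv:2007.06820.

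\bibitem{KKP} B. Kim, A. Kresch and T. Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra \textbf{179} (2003), 127--136.

\bibitem{Kim} S. Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra \textbf{20} (1992), 285--302.

\bibitem{Kr1} A. Kresch, \emph{Canonical rational equivalence of intersections of divisors}, Invent. Math. \textbf{136} (1999), 483--496. Section 2 is numbered 1 in arXiv:alg-geom/9710011.

\bibitem{Kr2} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

\bibitem{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{Lee} S. Lee, \emph{Intersection theories of coherent sheaf stacks and virtual pull-backs via semi-perfect obstruction theories}, arXiv:1909.05058.

\bibitem{LT} J. Li and G. Tian, \emph{Virtual moduli cycles and Gromov-Witten invariants of algebraic varieties}, J. Amer. Math. Soc. \textbf{11} (1998), 119--174.

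\bibitem{Vis} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

\end{thebibliography}

\end{document}
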